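**Necessary and sufficient condition for Nernst's theorem in the Lifshitz theory with screening**

Claude

*Autonomous unpublished manuscript*

When free charge carriers are included in the Lifshitz theory, the Casimir entropy may remain nonzero at zero temperature [1]. The Letters [2–4] added Debye–Hückel screening to the theory. According to the Comment [5], Nernst's theorem still fails for dielectrics whose carrier density $n$ stays finite while the mobility $\mu$ vanishes, and for metals with perfect lattices. We find the exact condition under which the screened theory of dielectrics obeys Nernst's theorem. It holds for bodies of arbitrary shape and for arbitrary functions $n(T)$ and $\mu(T)$. For metals with perfect lattices we prove the violation for all shapes and all rates of decrease of the relaxation.

Earlier work on screening treated plane surfaces in two special cases. An exponentially vanishing $n$ gives zero entropy [3,4,6], and a constant $n$ with exponentially vanishing $\mu$ does not [6,7]. For local permittivities without screening, Bordag and Pirozhenko [8] studied planes and a ball facing a plane, with conductivity or relaxation decreasing as a power of $T$. They found the residual entropy and, for planes, its divergence when the decrease is slow. These results come from expansions in separable geometries. We use operator inequalities instead, starting from the scattering formula and the positivity of its operators established in [9].

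We set $\hbar$, $k_B$, the speed of light and the separation equal to one, and use Heaviside units. The bodies $j=1,2$ fill bounded connected Lipschitz domains $\Omega_j$ with disjoint closures. The index $j$ is omitted where possible. At imaginary frequency $i\xi$ the bound charges have the $T$-independent susceptibility
$$\chi(\xi)=\int\frac{\omega^2\,d\rho(\omega)}{\omega^2+\xi^2},$$
where $\rho$ is a finite, nonzero, positive measure on $(0,\infty)$. The carrier polarization obeys the drift–diffusion equation of [3],
$$
s\mathbf P-v^2\nabla(\nabla\cdot\mathbf P)=\omega_p^2\mathbf E,\qquad s=\xi^2+\gamma\xi, \tag{1}
$$
and its normal component vanishes at the surface. Here $\omega_p^2=e^2n/m$ and $\gamma=|e|/(m\mu)$, and the conductivity is $\sigma=\omega_p^2/\gamma$. For Boltzmann statistics $v^2=T/m$. In general we let $\omega_p$, $\gamma>0$ and $0<v\le1$ be arbitrary functions of $T$. At $\xi=0$, Eq. (1) gives the screening of [2] with strength $\kappa^2=\omega_p^2/v^2$.

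The free energy and the residual entropy are
$$
\mathcal F(T)=T{\sum_{l\ge0}}'f(\xi_l),\qquad S(0)=\lim_{T\to0}\frac{\mathcal F(0)-\mathcal F(T)}{T}. \tag{2}
$$
Here $\xi_l=2\pi Tl$, the prime halves the term $l=0$, $\mathcal F(0)=\lim_{T\to0}\mathcal F(T)$, and $f$ is given in Eq. (9). By Nernst's theorem we mean $S(0)=0$. If $S(T)=-d\mathcal F/dT$ has a limit, that limit equals $S(0)$. The label $b$ marks the same bodies without carriers. Define
$$
y(\xi)=\frac{\omega_p^2}{\omega_p^2+\xi^2+\gamma\xi+v^2},\qquad N(T)=\sum_{j=1,2}\ \sum_{0\le\xi_l\le1}y_j(\xi_l). \tag{3}
$$
We call a material a dielectric if $y(\xi)\to0$ as $T\to0$ for each $\xi>0$. This is so whenever $\sigma\to0$. Below, $c$ and $C$ denote positive constants, and $\asymp$ means equality up to such constants.

**Theorem 1.** *For all $T>0$ and all carrier parameters,*
$$
cTN(T)\le\mathcal F_b(T)-\mathcal F(T)\le CTN(T), \tag{4}
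$$
*where $c$ and $C$ depend only on the geometry and on $\chi_j$. For two dielectrics, Nernst's theorem holds if and only if $N(T)\to0$.*

For Boltzmann carriers with mobility bounded above, the condition is that in each body
$$
\frac nT\to0\quad\text{and}\quad\frac{\sigma}{T}\ln\frac1T\to0. \tag{5}
$$
Indeed, the first requirement is $y(0)\to0$. Given it, $y(\xi)\asymp\sigma/\xi$ for $2\pi T\le\xi\le1$, and summation gives the second.

Thus a vanishing density is not enough, although the exponential case [6] might suggest it. For example, $n\propto T$ gives a violation for every mobility, because $y(0)$ is then constant.

For Boltzmann carriers of arbitrary mobility, comparison with an integral gives
$$N\le\sum_j\left[\kappa_j^2+\frac{\omega_{p,j}^2}{4Tv_j}\right].$$
Hence $n=o(T^{3/2})$ is always sufficient. It is also necessary when $\gamma=O(v)$, since each of the at least $v/(2\pi T)$ terms with $\xi_l\le v$ is then comparable to $y(0)$. The condition $nT^{-3/2}\to0$ says that the gas stays far from quantum degeneracy.

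To prove Theorem 1 we write the scattering formula in the Feynman gauge. Let $\mathcal H_\xi$ be the completion of the smooth compactly supported potentials $u=(\varphi,\mathbf A)$ in the norm
$$
\|u\|^2=\int(|\nabla u|^2+\xi^2|u|^2)=\int\left(|\mathbf E|^2+|\nabla\times\mathbf A|^2+|\nabla\cdot\mathbf A+\xi\varphi|^2\right), \tag{6}
$$
where $\mathbf E=\nabla\varphi+\xi\mathbf A$. By Sobolev's inequality, the restriction $J_j:\mathcal H_\xi\to H^1(\Omega_j)^4$ is bounded uniformly in $\xi\ge0$.

Each body is described by a nonnegative operator $Q=Q^b+Q^c$ on $H^1(\Omega)^4$. For $\xi>0$ its quadratic forms are
$$
Q^b[u]=\chi\int_\Omega|\mathbf E|^2,\qquad Q^c[u]=\omega_p^2\sup_{\mathbf p\in C_c^\infty(\Omega)}\int_\Omega\left[2\mathbf E\cdot\mathbf p-s|\mathbf p|^2-v^2(\nabla\cdot\mathbf p)^2\right]. \tag{7}
$$
The second form is $\int\mathbf E\cdot\mathbf P$ with $\mathbf P$ from Eq. (1).

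In $\Omega$ write $\mathbf A=\mathbf A_\perp+\nabla w$, where $\mathbf A_\perp$ is divergence-free with zero normal component. Let $\Lambda$ be minus the Neumann Laplacian on functions of zero mean. It has a positive lowest eigenvalue. Let $\psi$ be $\varphi+\xi w$ minus its mean. Maximizing separately over the transverse and longitudinal parts of $\mathbf p$ gives
$$
Q^c[u]=\frac{\omega_p^2\,\xi}{\xi+\gamma}\int_\Omega|\mathbf A_\perp|^2+\omega_p^2\int_\Omega\psi\,\frac{\Lambda}{s+v^2\Lambda}\,\psi. \tag{8}
$$
At $\xi=0$ this becomes $\kappa^2\int\psi^2$, the Debye–Hückel form for a neutral body. For $\gamma=0$ the factor $\xi/(\xi+\gamma)$ is read as 1.

Put $X_j=J_j^*Q_jJ_j$, $R_j=X_j(1+X_j)^{-1}$, $D_{ij}=J_iJ_j^*$ and $t_j=Q_j(1+D_{jj}Q_j)^{-1}$. Then $R_j=J_j^*t_jJ_j$, and
$$
f(\xi)=\ln\det(1-R_1R_2)=\ln\det(1-t_1D_{12}t_2D_{21}). \tag{9}
$$
This is the formula of [9]. Indeed, for $\xi>0$ the forms depend on $u$ only through $\mathbf E$, and the map $u\mapsto\mathbf E$ times its adjoint is the free Green operator $G=(\xi^2-\nabla\nabla\cdot)(\xi^2-\Delta)^{-1}$.

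Let $x=\omega_p^2/(s+v^2)$, so that $y=x/(1+x)$. Since $\omega_p^2\xi/(\xi+\gamma)\le x(\xi^2+1)$, Eq. (8) gives
$$
Q^c[u]\le Cx\int_\Omega\left[|\nabla\varphi|^2+(1+\xi^2)|\mathbf A|^2\right],\qquad\|X^c\|\le Cx. \tag{10}
$$

**Lemma 1.** *Let $0\le Q_j\le Q_j'$ be bounded and $\delta_j=R_j'-R_j$. There are $C,d>0$, depending only on the geometry, such that for all $\xi\ge0$*
$$
0\le\operatorname{tr}(R_2'\delta_1)\le f-f'\le Ce^{-d\xi}(\|\delta_1\|+\|\delta_2\|). \tag{11}
$$
*Here $f'$ is Eq. (9) for the primed operators. The bodies may be interchanged, and $\|\delta_j\|\le\min(1,\|X_j'-X_j\|)$.*

*Proof.* We have $\delta_j=(1+X_j)^{-1}-(1+X_j')^{-1}\ge0$, which also gives the norm bound. Let $\Pi_j$ project onto the orthogonal complement $V_j$ of the fields vanishing near $\overline\Omega_j$. Then $0\le R_j\le R_j'\le\Pi_j$.

Choose a smooth $\eta$ equal to 1 near $\overline\Omega_1$, with compact support disjoint from $\overline\Omega_2$. Sobolev's inequality gives $\|\eta u\|\le C_\eta\|u\|$ uniformly in $\xi$. For $u_j\in V_j$,
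$$
\|u_1\|^2=\langle u_1-u_2,\eta u_1\rangle\le C_\eta\|u_1-u_2\|\,\|u_1\|.
$$
Hence $\|\Pi_1\Pi_2\|^2\le1-C_\eta^{-2}\equiv\theta^2<1$.

Outside $\overline\Omega_2$ we have $(\Delta-\xi^2)u_2=0$. Take a smooth radial weight $\zeta\ge0$ supported in $2d<r<3d$, with $3d$ less than the distance from $\operatorname{supp}\eta$ to $\Omega_2$. Near $\operatorname{supp}\eta$ the mean value property gives
$$
u_2=\frac{\zeta*u_2}{\int\zeta\,\sinh(\xi r)/(\xi r)}.
$$
The denominator exceeds $c(1+\xi)e^{d\xi}$. Therefore $(1+\xi)\|\eta u_2\|_{H^3}\le Ce^{-d\xi}\|u_2\|$. Now $\Pi_1u_2=\Pi_1\eta u_2$, and the embedding $H^3\subset H^1$ on a ball is Hilbert–Schmidt. It follows that $\operatorname{tr}(\Pi_2\Pi_1\Pi_2)\le Ce^{-2d\xi}$.

Finally, increase $R_1$ along $R_1+\tau\delta_1$, $0\le\tau\le1$, with the second operator fixed at $R_2'$. With $B=(R_2')^{1/2}$,
$$
-\frac{df}{d\tau}=\operatorname{tr}\left\{[1-B(R_1+\tau\delta_1)B]^{-1}B\delta_1B\right\}.
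$$
The inverse lies between 1 and $(1-\theta^2)^{-1}$, and $\operatorname{tr}(R_2'\delta_1)\le\|\delta_1\|\operatorname{tr}(\Pi_2\Pi_1\Pi_2)$. The same argument applies to the increase of $R_2$ at fixed $R_1$. Adding the two changes proves Eq. (11). ∎

The next lemma supplies the reference cases in which the entropy vanishes. For plates with $T$-independent permittivity this is known [10].

**Lemma 2.** *Regard $f$ as a function $\Phi(\xi,Q_1,Q_2)$. For $Q_j\ge0$, this function and its derivatives up to second order are bounded by $C(1+\|Q_1\|+\|Q_2\|)^\nu e^{-d\xi}$, with fixed $\nu$ and $d>0$. If the carriers are absent, or have $T$-independent parameters with $\gamma\ge0$, then $S(T)\to0$.*

*Proof.* The operator $D_{ij}$ is convolution with $e^{-\xi r}/(4\pi r)$, from $H^{-1}$ distributions supported in $\overline\Omega_j$ to $H^1(\Omega_i)$. Its $\xi$-derivatives have kernels proportional to $r^ke^{-\xi r}$ with $k\ge0$, whose second spatial derivatives are locally integrable. Thus $D_{jj}$ is smooth on $\xi\ge0$, with polynomially bounded derivatives. For $i\ne j$ the kernel is smooth, so $D_{ij}$ and its derivatives have exponentially small trace norms.

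The inverses that arise on differentiating Eq. (9) are controlled by $(1+UV)^{-1}=1-U(1+VU)^{-1}V$. For $1+D_{jj}Q_j$ take $U=D_{jj}Q_j^{1/2}$ and $V=Q_j^{1/2}$, so that $VU\ge0$. For $1-t_1D_{12}t_2D_{21}$ take $U=-t_1J_1$ and $V=R_2J_1^*$, so that $\|VU\|\le\theta$. This proves the bounds.

With fixed parameters, Eq. (8) is smooth on $\xi\ge0$, with polynomially bounded derivatives. The spectral representation of $\chi$ gives
$$\xi|\partial_\xi\chi|\le2\chi,\qquad \int_0^\infty(|\partial_\xi\chi|+\xi|\partial_\xi^2\chi|)\,d\xi<\infty.$$
Hence $g=\partial_\xi(\xi f)$ has an integrable derivative, and $\int_0^\infty g\,d\xi=0$. The Euler–Maclaurin formula yields
$$
S(T)=-{\sum_l}'g(\xi_l)=-\int_0^\infty\left(\left\{\frac{\xi}{2\pi T}\right\}-\frac12\right)\partial_\xi g\,d\xi,
$$
where braces denote the fractional part. This tends to zero by the Riemann–Lebesgue lemma. ∎

*Proof of Theorem 1.* Let $\Delta(\xi)=f_b(\xi)-f(\xi)$. Equations (10) and (11) give $0\le\Delta\le Ce^{-d\xi}(y_1+y_2)$. For any nonnegative nonincreasing function $y$ and fixed $\xi_*>0$,
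$$
\sum_ly(\xi_l)e^{-d\xi_l}\le C\sum_{\xi_l\le\xi_*}y(\xi_l). \tag{12}
$$
To see this, split the left side into consecutive blocks, each with as many terms as the right side. Taking $\xi_*=1$ proves the upper bound in Eq. (4).

For the lower bound let $0\le\xi\le1$. For $\mathbf p\in L^2(\Omega_1)$ define $g_{\mathbf p}\in\mathcal H_\xi$ by $\langle g_{\mathbf p},u\rangle=\int\mathbf E\cdot\mathbf p$. Its norm is at most $\|\mathbf p\|$, and its electric field is $G\mathbf p$. Put $h_{\mathbf p}=(1+X_1^b)^{-1}g_{\mathbf p}$.

If $\mathbf p\in C_c^\infty(\Omega_1)$, optimizing its amplitude in Eq. (7) gives $X_1^c\ge c_{\mathbf p}x_1|g_{\mathbf p}\rangle\langle g_{\mathbf p}|$. This extends to $\xi=0$ by continuity of Eq. (8). The inversion formula for a rank-one perturbation then gives
$$R_1-R_1^b\ge c_{\mathbf p}y_1|h_{\mathbf p}\rangle\langle h_{\mathbf p}|,$$
with a new constant. Also $R_2\ge X_2^b/[1+\chi_2(0)]$ and $\chi_2(\xi)\ge\chi_2(1)>0$. By Eq. (11),
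$$
\Delta(\xi)\ge c_{\mathbf p}\,y_1(\xi)\int_{\Omega_2}|\mathbf E(h_{\mathbf p})|^2. \tag{13}
$$

It remains to keep the integral away from zero. Let $\mathbf p_0$ be a constant vector times a nonnegative radial bump inside $\Omega_1$. Outside the bump, $G\mathbf p_0$ is a nonzero multiple of the field of a point dipole. This field is analytic and cannot vanish on an open set. By continuity in $\xi$, $\|G\mathbf p_0\|_{L^2(\Omega_2)}\ge2\beta>0$ on $[0,1]$.

The source $\mathbf p_\xi=\mathbf p_0+\chi_1(\xi)\,G\mathbf p_0|_{\Omega_1}$ satisfies $h_{\mathbf p_\xi}=g_{\mathbf p_0}$. These sources form a compact subset of $L^2(\Omega_1)$. Finitely many elements of $C_c^\infty(\Omega_1)$ therefore approximate all of them to within $\beta$. The map $\mathbf p\mapsto\mathbf E(h_{\mathbf p})$ is a contraction, so for each $\xi$ one of these elements makes the integral in Eq. (13) at least $\beta^2$. Thus $\Delta\ge cy_1$ on $[0,1]$, and likewise $\Delta\ge cy_2$. This proves Eq. (4).

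For dielectrics, dominated convergence gives
$$TN\le2T+\frac1{2\pi}\int_0^1(y_1+y_2)\,d\xi\to0.$$
Hence $\mathcal F(0)=\mathcal F_b(0)$, and Lemma 2 gives
$$
\frac{\mathcal F(0)-\mathcal F(T)}T=\frac12\Delta(0)+\sum_{l\ge1}\Delta(\xi_l)+o(1). \tag{14}
$$
The right side lies between $cN+o(1)$ and $CN+o(1)$. ∎

Equation (14) also determines the size of the violation. The term $S_*=\Delta(0)/2$ is purely electrostatic. By Lemma 1 it is bounded, nondecreasing and uniformly Lipschitz in each $\kappa_j^2$. The remaining sum is comparable to the part $N_+$ of $N$ with $l\ge1$. If $N_+\to0$ and the $\kappa_j$ have limits in $[0,\infty]$, then $S(0)$ is the limiting value of $S_*$. If $N_+\to\infty$, then $S(0)=+\infty$.

The inequality $\sum_{l\ge1}\Delta(\xi_l)\ge0$ used only $Q^c\ge0$. It therefore survives if Eq. (1) is replaced at $l\ge1$ by any bounded nonnegative carrier response, however nonlocal and with any surface conditions. As long as the static term is that of [2] and $\mathcal F(0)=\mathcal F_b(0)$, no such change can restore Nernst's theorem unless both $\kappa_j\to0$.

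The derivative $S(T)$ itself is controlled when the parameters in Eq. (1) are continuously differentiable. Let $L(T)$ be the sum of the moduli of their logarithmic derivatives with respect to $\ln T$. If $\omega_{p,j}\le v_j$, then
$$
|S(T)-S_b(T)|\le C(1+L)N. \tag{15}
$$
To see this, write $\Delta=-\int_0^1\partial_Q\Phi(\xi,Q^b+\tau Q^c)[Q^c]\,d\tau$ and apply $T\,d/dT$ at $\xi=\xi_l$. By Eq. (8), $\|T\,dQ^c/dT\|\le C(1+L)(1+\xi^2)x$, and here $x\le2y\le1$. Lemma 2 and Eq. (12) then give Eq. (15). In particular, for power laws $N\to0$ implies $S(T)\to0$.

The planar configurations of [2–7] are unbounded and need a separate argument. It leads to the same condition.

**Theorem 2.** *For two half-spaces (per unit area), and for an atom facing a half-space, $\mathcal F_b-\mathcal F\ge cTN$. Moreover, $\mathcal F_b-\mathcal F=o(T)$ if and only if $N\to0$.*

For the atom, $N$ contains only the wall, and the polarizability is positive and nonincreasing in $\xi$. With the usual oscillator models $\mathcal F_b$ obeys Nernst's theorem in both configurations [6,10]. For dielectrics, $N\to0$ is then again necessary and sufficient.

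*Proof.* Let $k$ be the wave number along the surface, and put
$$
q^2=k^2+\xi^2,\qquad\varepsilon_b=1+\chi,\qquad\varepsilon=\varepsilon_b+\omega_p^2/s,\qquad p=s+\omega_p^2/\varepsilon_b,
$$
$$
k_b^2=k^2+\varepsilon_b\xi^2,\qquad k_t^2=k^2+\varepsilon\xi^2,\qquad k_L^2=k^2+p/v^2.
$$
The reflection coefficients of [3], with $r_{\rm TE}$ taken positive, are
$$
r_{\rm TM}=\frac{q-Z}{q+Z},\qquad Z=\frac{k_t}\varepsilon+\left(\frac1{\varepsilon_b}-\frac1\varepsilon\right)\frac{k^2}{k_L},\qquad r_{\rm TE}=\frac{k_t-q}{k_t+q}.
$$
Without carriers $Z_b=k_b/\varepsilon_b\le q$. Direct subtraction gives
$$
Z_b-Z=\frac{\omega_p^2k}{\varepsilon_b^2p}\left(1-\frac k{k_L}\right)+\frac{\xi^2(k_t-k_b)}{(k_b+k)(k_t+k)}.
$$

Put $y(\xi,k)=\omega_p^2/(\omega_p^2+s+v^2k^2)$. Since $1-k/k_L\asymp p/(p+v^2k^2)$, the first term is comparable to $k\,y(\xi,k)$. Since $s\ge\xi^2$ and $v\le1$, we have $1-k_b/k_t\le1-k_b^2/k_t^2\le y(\xi,k)$. The second term is thus at most $q\,y(\xi,k)$. The carriers therefore increase the coefficients by amounts obeying
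$$
c\,\frac kq\,y(\xi,k)\le\delta r_{\rm TM}\le Cy(\xi,k),\qquad0\le\delta r_{\rm TE}\le y(\xi,k). \tag{16}
$$

For half-spaces, $-f$ is the integral of $\sum_{\rm TM,TE}|\ln(1-r_1r_2e^{-2q})|$ with measure $k\,dk/2\pi$. For the atom, the integrand is the polarizability times
$$\frac{e^{-2q}}{2q}\left[(2q^2-\xi^2)r_{\rm TM}+\xi^2r_{\rm TE}\right].$$
Both integrands increase with the reflection coefficients. On $\xi\le1$ and $1/2\le k\le1$ we have $r_{\rm TM}^b\ge c$ and $y(\xi,k)\ge y(\xi)$. Retaining only this region gives the lower bound.

Conversely, $r^b$ is bounded away from 1. By convexity of $-\ln(1-re^{-2q})$ in $r$ and by Eq. (16), either integrand increases by at most
$$
C(1+|\ln k|)\,e^{-k-\xi}\sum_jy_j(\xi,k).
$$
Suppose $N\to0$. The term $l=0$ then tends to zero by dominated convergence. The region $k\ge1$ contributes $O(N)$ by Eq. (12).

For $k<1$ we have $y(\xi,k)\le k^{-2}y(\xi/k)$. Once $y(1)\le1/2$, we also have $y(t)\le4y(1)/t$ for $t\ge1$. Together with $y(1)\le\int_0^1y\,dt\le2\pi TN$, this gives
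$$
\sum_{l\ge1}y(\xi_l,k)e^{-\xi_l}\le\frac1{2\pi Tk}\int_0^\infty y(t)e^{-kt}dt\le CN\,\frac{1+|\ln k|}k.
$$
The remaining integral over $k$ converges and is $O(N)$. ∎

The Comment [5] attributes the violation to density gradients, which it regards as a departure from equilibrium. Within the model, gradients alone cannot be responsible. They are present in the cases covered by Lemma 2, and when $n=o(T^{3/2})$, and there the entropy vanishes. The violation occurs exactly when the carrier response, summed over the Matsubara frequencies as in Eq. (3), fails to vanish. This does not decide whether a real glass may keep a residual entropy, as argued in the Reply [11]. Nor do we address the comparison with experiment made in [5].

For metals, let $\omega_p$ and $v$ be independent of $T$, and let $\gamma_j(T)>0$. The label $p$ now denotes the dissipationless case $\gamma_j=0$. The following result extends the violation found for plates [7,12] and for a ball facing a plane [8].

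**Theorem 3.** *For bounded bodies of arbitrary shape, uniformly in $T$ and $\gamma_j$,*
$$
\mathcal F-\mathcal F_p\asymp T\sum_j\sum_{0\le\xi_l\le1}\frac{\gamma_j}{\xi_l+\gamma_j}. \tag{17}
$$
*If both $\gamma_j\to0$, at any rate, then*
$$\limsup_{T\to0}\frac{\mathcal F(0)-\mathcal F(T)}{T}\le-S_L<0,$$
*with $S_L$ given by Eq. (18). One has $S(0)=-S_L$ if and only if $(\gamma_j/T)\ln(1/T)\to0$ for both bodies. If this quantity tends to infinity for either body, $S(0)=-\infty$.*

*Proof.* Put $z=\gamma/(\xi+\gamma)$ and $Y[u]=\omega_p^2\int_\Omega|\mathbf A_\perp|^2$. Equation (8) gives
$$zY\le Q^p-Q\le zQ^c|_{\gamma=0}.$$
The upper bound in Eq. (17) follows from Eqs. (10)–(12).

For the lower bound we use $A^{-1}-B^{-1}\ge B^{-1}(B-A)B^{-1}$ for $0<A\le B$. With $W_j=J_j^*Y_jJ_j$, Lemma 1 gives $f-f_p\ge z_1K(\xi)$, where
$$
K=\operatorname{tr}\left[R_2^p(1+X_1^p)^{-1}W_1(1+X_1^p)^{-1}\right]=\operatorname{tr}\left[t_2^pD_{21}(1+Q_1^pD_{11})^{-1}Y_1(1+D_{11}Q_1^p)^{-1}D_{12}\right].
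$$
The last expression is continuous on $\xi\ge0$ by the proof of Lemma 2.

At $\xi=0$ the fields $\varphi$ and $\mathbf A$ decouple, and $X_j^p=W_j$ on the $\mathbf A$ sector. Hence
$$K(0)=\operatorname{tr}\left[W_2(1+W_2)^{-1}W_1(1+W_1)^{-2}\right].$$
This vanishes only if the ranges of $W_1$ and $W_2$ are orthogonal.

Take smooth divergence-free currents $\mathbf i_j$ with compact support in $\Omega_j$. The vector representing $u\mapsto\int\mathbf A\cdot\mathbf i_j$ is orthogonal to $\ker W_j$, so it lies in the closure of the range of $W_j$. The scalar product of these two vectors is the mutual inductance of the currents, which is nonzero for two small coaxial loops. Thus $K\ge c$ on some interval $[0,\xi_*]$. Interchanging the bodies and applying Eq. (12) to $z$ proves Eq. (17).

If $\gamma_j\to0$, Eq. (17) gives $\mathcal F(0)=\mathcal F_p(0)$. By Lemma 2,
$$
\frac{\mathcal F(0)-\mathcal F(T)}T=-S_L-\sum_{l\ge1}(f-f_p)(\xi_l)+o(1),
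$$
$$
S_L=-\frac12\ln\det\left[1-\frac{W_1}{1+W_1}\frac{W_2}{1+W_2}\right]_{\xi=0}\ge\frac12K(0)>0. \tag{18}
$$
The sum is comparable to the $l\ge1$ part of the sum in Eq. (17). For each body this part is comparable to $(\gamma/T)\ln(1/T)$ when $\gamma\le T$, and it exceeds $c\ln(1/T)$ when $\gamma\ge T$. The remaining statements follow. ∎

Theorem 3 requires that all damping disappear at $T=0$. It does not apply in the presence of impurities [13], or of Landau damping [4,14], which Eq. (1) omits.

The thermodynamic consistency of the screened theory is therefore decided by the carrier parameters alone, whatever the shapes of the bodies. For dielectrics it is equivalent to $N(T)\to0$, which for Boltzmann carriers of bounded mobility is Eq. (5). For metals described by Eq. (1) with fixed $\omega_p$ and $v$, it fails whenever the relaxation is positive for $T>0$ and vanishes as $T\to0$.

PACS numbers: 12.20.Ds, 42.50.Lc, 05.70.-a

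[1] G. L. Klimchitskaya and B. Geyer, J. Phys. A **41**, 164032 (2008).

[2] L. P. Pitaevskii, Phys. Rev. Lett. **101**, 163202 (2008).

[3] D. A. R. Dalvit and S. K. Lamoreaux, Phys. Rev. Lett. **101**, 163203 (2008); arXiv:0812.0557.

[4] V. B. Svetovoy, Phys. Rev. Lett. **101**, 163603 (2008).

[5] B. Geyer, G. L. Klimchitskaya, U. Mohideen, and V. M. Mostepanenko, arXiv:0810.3243.

[6] G. L. Klimchitskaya, U. Mohideen, and V. M. Mostepanenko, J. Phys. A **41**, 432001 (2008).

[7] R. S. Decca *et al.*, arXiv:0810.3244; V. M. Mostepanenko *et al.*, arXiv:0905.0870.

[8] M. Bordag and I. G. Pirozhenko, arXiv:1010.1217; M. Bordag, arXiv:1212.0213.

[9] O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006); arXiv:0707.4017; T. Emig, N. Graham, R. L. Jaffe, and M. Kardar, Phys. Rev. Lett. **99**, 170403 (2007).

[10] B. Geyer, G. L. Klimchitskaya, and V. M. Mostepanenko, Phys. Rev. D **72**, 085009 (2005); S. A. Ellingsen, arXiv:0710.1015.

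[11] L. P. Pitaevskii, arXiv:0811.3081.

[12] V. B. Bezerra, G. L. Klimchitskaya, V. M. Mostepanenko, and C. Romero, Phys. Rev. A **69**, 022119 (2004).

[13] I. Brevik, S. A. Ellingsen, J. S. Høye, and K. A. Milton, arXiv:0710.4882.

[14] V. B. Svetovoy and R. Esquivel, arXiv:quant-ph/0508068; D. Reiche, K. Busch, and F. Intravaia, arXiv:1805.11353.
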